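\documentclass[12pt]{amsart}

\usepackage{amsbsy,amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SR}{\mathscr{S}_{\mathbb{R}}}
\newcommand{\SC}{\mathscr{S}_{\mathbb{C}}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\RT}{\mathcal{R}(T)}

\begin{document}

\title[Spaces admitting isometric shifts]{Which compact metric spaces admit an isometric shift?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the problem of characterizing the compact metrizable spaces $X$ for which $C(X)$ admits an isometric shift. The answer depends on the scalars. In the real case, first studied by Holub, these spaces form a $\Sig^1_2$-complete class. Thus no characterization is logically simpler than the definition, and in particular there is none by the existence of a map with a Borel dynamical property. This already happens for sums of a continuum and a convergent sequence. In the complex case a dynamical characterization does exist: we determine exactly which maps underlie an isometric shift, of type $\mathrm{I}$ or of type $\mathrm{II}$, and show that the resulting class of spaces is complete analytic.
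\end{abstract}

\maketitle

\section{Introduction}

Following Crownover \cite{C} and Holub \cite{Hl}, a linear operator $T$ on a real or complex Banach space $\mathbf{B}$ is called an {\em isometric shift} when
\begin{enumerate}
\item $\|Tf\|=\|f\|$ for every $f\in\mathbf{B}$,
\item $T(\mathbf{B})$ is a hyperplane of $\mathbf{B}$,
\item the subspace $\RT:=\bigcap_{n\ge1}T^n(\mathbf{B})$ is zero.
\end{enumerate}

Much of the work on these operators is driven by one question: {\em for which compact spaces $X$ does $C(X)$ admit an isometric shift?} Holub studied it for real-valued functions in \cite{Hl} (see also the accounts in \cite{AF, Mo}). Gutek, Hart, Jamison, and Rajagopalan \cite{GHJR} showed that such a shift is a weighted composition operator, either away from one isolated point (type $\mathrm{I}$) or on all of $X$ (type $\mathrm{II}$). This linked the question with topological dynamics.

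The answers obtained afterwards concern particular families of spaces. Compact manifolds admit no isometric shift, by a theorem of Farid and Varadarajan \cite{FV}. Haydon \cite{Ha} gave a method for producing shifts of type $\mathrm{II}$, which yields a real one for the Cantor set and a complex one for a connected space. Gutek and Norden \cite{GN} found restrictions and examples for type $\mathrm{I}$, and Gutek, Moshokoa, and Rajagopalan \cite{GMR} solved the complex problem for zero-dimensional metrizable spaces. Our starting point is the paper of Araujo \cite{A}. Besides the first nonseparable examples, it contains two methods for turning transitive homeomorphisms into shifts of type $\mathrm{I}$, and an example showing that the real and complex problems have different answers \cite[Example 8.1]{A}.

These constructions suggest a general answer of the form ``$C(X)$ admits an isometric shift if and only if $X$ carries a map with suitable orbits''. We prove that, for metrizable $X$, this is right for complex scalars and wrong, in the strongest sense, for real scalars.

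Our main result is Theorem~\ref{real}: the compact metrizable spaces admitting a real isometric shift form a $\Sig^1_2$-complete class. The definition of this class reads ``there is an operator such that, for every function, \ldots'', and the theorem says that neither quantifier can be eliminated, whatever auxiliary objects are introduced (Corollary~\ref{nochar}). In the complex setting the second quantifier can be eliminated. We find all the maps that underlie an isometric shift (Theorem~\ref{symbols}), deduce a characterization of the spaces (Theorem~\ref{spaces}), and show that the remaining quantifier is necessary (Theorem~\ref{complex}). We do not treat the complex problem for nonmetrizable spaces.

Several ideas come from earlier work. Giving opposite signs to the weight on a convergent sequence and on the rest of the space is a device of \cite{AF, A}, and the quotients of Section~\ref{hard} follow Haydon's method. Countable compact sets were used by Darji and Garc\'{\i}a-Ramos \cite{DG}, much as in Theorem~\ref{plane} below, to show that a dynamical property of maps is complete coanalytic. Restricting the homeomorphisms of a space by attaching markers is classical \cite{dG}, as is the use of generic cocycles \cite{JP}. The main new ingredient is the construction of Section~\ref{constr}, where a power of the free group forces each homeomorphism of a continuum to make infinitely many choices between incompatible alternatives.

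\section{Preliminaries and notation}

From now on $X$ is a nonempty compact metrizable space. A {\em continuum} is such a space which is connected and has more than one point. Homeomorphisms are onto. We write $C_{\R}(X)$ or $C_{\C}(X)$ when the scalars matter, we identify functionals with measures, and $\Gamma_x$ is the evaluation at $x$. The unit circle and the closed unit disc are $\T$ and $\mathbb{D}$, and $Q:=[0,1]^{\N}$. As in \cite{A}, $+$ denotes the topological sum, and $\mathcal{N}\cup\{\pmb{\infty}\}$ is the one-point compactification of $\mathcal{N}=\{\mathbf{1},\mathbf{2},\ldots\}$. We put
\[K^+:=K+(\mathcal{N}\cup\{\pmb{\infty}\}).\]

\begin{defn}
A {\em symbol of type $\mathrm{I}$} on $X$ is a homeomorphism $\phi:X\setminus\{p\}\to X$, where $p$ is an isolated point. A {\em symbol of type $\mathrm{II}$} is a continuous surjection $\phi:X\to X$ whose fibers are all singletons except one, which has two points and is called the {\em double fiber}.
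\end{defn}

The linear isometries of $C(X)$ with range of codimension $1$ are exactly the following (see \cite[Theorem 2.1 and Lemma 2.2]{GHJR} or \cite[Section 1]{Mo}). One takes a symbol $\phi$ and a continuous function $a$ of modulus $1$ on its domain, and sets $Tf=a\cdot(f\circ\phi)$ on that domain. For type $\mathrm{I}$ one also sets $(Tf)(p)=\Delta(f)$, where $\Delta\in C(X)'$ and $\|\Delta\|\le1$.

For a symbol of type $\mathrm{I}$ we write $\sigma:=\phi^{-1}$. The points $\sigma^n(p)$, $n\ge0$, are isolated and distinct. We denote the set they form by $N_\phi$, and put $W_\phi:=X\setminus\mathrm{cl}_X(N_\phi)$. Then $\sigma$ restricts to a homeomorphism of $W_\phi$. Given $T$ as above, let $w:=1/(a\circ\sigma)$ and $Lf:=w\cdot(f\circ\sigma)$, so that
\[L^nf=w_n\cdot(f\circ\sigma^n),\qquad w_n:=\prod_{0\le l<n}w\circ\sigma^l.\]
The operator $LT$ is the identity, and $TLf$ agrees with $f$ off $p$. Hence $f$ is in the range of $T$ if and only if $f(p)=\Delta(Lf)$. Since $f\in\RT$ precisely when every $L^nf$ is in that range,
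\begin{equation}\label{basic}
f\in\RT\iff (L^nf)(p)=\Delta(L^{n+1}f)\ \text{ for all } n\ge0.
\end{equation}

Let $h$ be a homeomorphism of a space onto itself. A function $u$ is {\em invariant} if $u\circ h=u$. A nonempty open set $V$ is {\em wandering} if $h^n(V)\cap V=\emptyset$ for all $n\ge1$. We call $h$ {\em mixing} if, for any nonempty open $U$ and $V$, $h^n(U)$ meets $V$ for all large $n$. Positive powers and products of mixing homeomorphisms are mixing. A permutation of a countable set $I$ with no finite orbits induces a mixing homeomorphism on every power $Y^I$, because its high powers move each finite set off itself. Also, each torus $\T^{2k}$ has a mixing group automorphism.

\medskip

For descriptive set theory we refer to \cite{K}. A subset of a Polish space is {\em analytic}, or $\Sig^1_1$, if it is a projection of a Borel set; it is {\em coanalytic} if its complement is analytic; and it is $\Sig^1_2$ if it is a projection of a coanalytic set. A $\Sig^1_n$ set is {\em $\Sig^1_n$-complete} if every $\Sig^1_n$ subset of $2^{\N}$ is its preimage under a Borel map. In that case its complement is not $\Sig^1_n$. Let $\mathcal{K}(Q)$ be the space of nonempty compact subsets of $Q$ with the Hausdorff metric; it contains a copy of every $X$. For $\mathbb{K}=\R$ or $\C$, we define
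\[\mathscr{S}_{\mathbb{K}}:=\{X\in\mathcal{K}(Q): C_{\mathbb{K}}(X)\text{ admits an isometric shift}\}.\]

\section{Real shifts}

We begin with the main result, which is proved in Section~\ref{constr}.

\begin{thm}\label{real}
The set $\SR$ is $\Sig^1_2$-complete. Moreover, for every $\Sig^1_2$ set $A\subset2^{\N}$ there are continua $K_z$, $z\in2^{\N}$, with $K_z^+\in\mathcal{K}(Q)$ depending continuously on $z$, for which the following are equivalent:
\begin{enumerate}
\item $z\in A$;
\item $C_{\R}(K_z^+)$ admits an isometric shift;
\item $K_z$ has a homeomorphism whose only invariant continuous functions are the constants.
\end{enumerate}
\end{thm}

In particular $\SR$ is neither analytic nor coanalytic, which gives the following.

\begin{cor}\label{nochar}
Let $\mathcal{P}$ be any Polish space, and let $\mathcal{B}\subset\mathcal{K}(Q)\times\mathcal{P}$ be any Borel set. Then neither ``$(X,\pi)\in\mathcal{B}$ for some $\pi$'' nor ``$(X,\pi)\in\mathcal{B}$ for all $\pi$'' characterizes the spaces $X$ for which $C_{\R}(X)$ admits an isometric shift.
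\end{cor}

\begin{rem}
The parameter $\pi$ may list countably many continuous maps, weights, points, and measures. Transitivity, mixing, periodicity of a point, and denseness of a union of orbits are Borel conditions on such data. So no criterion asking for the existence of data with properties of this kind can be both necessary and sufficient.
\end{rem}

The source of the universal quantifier can be seen in the plane.

\begin{thm}\label{plane}
Let $E\subset[0,1]$ be closed and nowhere dense, with $0,1\in E$. Let $K_E\subset\R^2$ be the union of $E$ and the closed discs having as diameters the closures of the components of $[0,1]\setminus E$. Then $C_{\R}(K_E^+)$ admits an isometric shift if and only if $E$ is countable.
\end{thm}

\section{Complex shifts}

The results of this section are proved in Sections~\ref{generic} and \ref{hard}.

\begin{defn}
A symbol $\phi$ of type $\mathrm{I}$ is {\em admissible} if $W_\phi$ contains no wandering open set for $\sigma$. A symbol $\phi$ of type $\mathrm{II}$, with double fiber $\{x_0,y_0\}$, is {\em admissible} if
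\[D_\phi:=\bigcup_{n\ge0}\phi^{-n}(\{x_0,y_0\})\]
is dense in $X$.
\end{defn}

\begin{thm}\label{symbols}
A symbol on $X$ is the symbol of some isometric shift on $C_{\C}(X)$ if and only if it is admissible.
\end{thm}

For type $\mathrm{II}$, the necessity is essentially \cite[Theorem 2.5]{GHJR}.

\begin{thm}\label{spaces}
$C_{\C}(X)$ admits an isometric shift if and only if $X$ carries an admissible symbol of type $\mathrm{II}$ or has infinitely many isolated points.
\end{thm}

The next result shows that the reference to a map cannot be replaced by a Borel condition on $X$.

\begin{thm}\label{complex}
The set $\SC$ is $\Sig^1_1$-complete.
\end{thm}

\section{Some results on wandering sets, invariant functions, and mixing}

\begin{lem}\label{wander}
Over either field, the symbol of an isometric shift of type $\mathrm{I}$ is admissible.
\end{lem}

\begin{proof}
Suppose that $V\subset W_\phi$ is wandering, and take $f_0\in C(X)$, $f_0\ne0$, vanishing off $V$. The functions $L^nf_0$ are uniformly bounded and vanish off the pairwise disjoint sets $\sigma^{-n}(V)$. Thus $b_n:=\Delta(L^{n+1}f_0)$ tends to $0$.

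For $v=(v_n)_{n\ge0}\in c_0$, let $f_v$ be the continuous function which vanishes off $N_\phi$ and satisfies $(L^nf_v)(p)=v_n$ for all $n$. Put $d_k:=\Delta(\{\sigma^k(p)\})/w_k(p)$, so that $\sum|d_k|\le1$. By (\ref{basic}), $f_0+f_v\in\RT$ if and only if
\[v_n=b_n+\sum_{k\ge0}d_kv_{n+1+k}\qquad(n\ge0).\]
If $\sum|d_k|<1$, the contraction principle gives a solution in $c_0$. If $\sum|d_k|=1$, then $\Delta$ is concentrated on $N_\phi$, every $b_n$ is zero, and $v=0$ is a solution. In both cases $\RT\ne\{0\}$.
\end{proof}

The argument with invariant functions in the next lemma is a variant of that in \cite[Example 8.1]{A}.

\begin{lem}\label{nec}
Let $K$ be a continuum. If $C_{\R}(K^+)$ admits an isometric shift $T$, then $K$ has a homeomorphism with no wandering open sets and no nonconstant invariant continuous functions.
\end{lem}

\begin{proof}
Suppose first that $T$ has a symbol $\phi$ of type $\mathrm{II}$. Then $\phi(K)$ is a continuum, so it lies in $K$. The set $K\setminus\phi(K)$ is open in $K$ and countable, hence empty. If $\phi^{-1}(K)=K$, then, the real weight being constant on $K$, the characteristic function of $K$ is an eigenvector of $T$ and belongs to $\RT$. Therefore the open set $\phi^{-1}(K)\setminus K$ is nonempty, and contains an isolated point $p$. This point lies in the double fiber, so the restriction of $\phi$ to $K^+\setminus\{p\}$ is a symbol of type $\mathrm{I}$ for $T$.

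We may thus assume that $T$ is of type $\mathrm{I}$. Then $K\subset W_\phi$ and $\sigma(K)=K$. By Lemma~\ref{wander}, $h:=\sigma|_K$ has no wandering open sets. If $h$ has a nonconstant invariant continuous function, then the invariant functions, extended by zero to $K^+$, form a space of dimension at least $2$. It contains some $f\ne0$ with $\Delta(f)=0$. As $w$ is constant on $K$, we have $Lf=\pm f$, and (\ref{basic}) gives $f\in\RT$, a contradiction.
\end{proof}

\begin{defn}
Let $h$ be a homeomorphism of a compact metrizable space $K$. A nonempty closed set $Y\subset K$ is a {\em mixing set} if, for some $m\ge1$, $h^m(Y)=Y$ and $h^m$ is mixing on $Y$.
\end{defn}

\begin{lem}\label{suf}
Suppose that every continuous function on $K$ which is constant on each mixing set of $h$ is constant. Then $C(K^+)$ admits an isometric shift, over either field.
\end{lem}

\begin{proof}
Take a sequence $(Y_j)_{j\ge1}$, possibly with repetitions, which is dense for the Hausdorff metric in the family of all mixing sets, and let $m_j$ be the corresponding exponents. A continuous function which is constant on each $Y_j$ is constant on each mixing set, and hence on $K$. Put $Y:=\prod_jY_j\subset K^{\N}$, and let $h$ act coordinatewise on $K^{\N}$.

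Given $l$, nonempty relatively open sets $U_j\subset Y_j$ for $j\le l$, and $m\ge\max_{j\le l}m_j$, the set
\[\{x\in Y:\text{for some } n\ge m,\ h^{n!}(x_j)\in U_j\text{ for all } j\le l\}\]
is open in $Y$, and it is dense by mixing. By Baire's theorem there is $x\in Y$ such that every point of $Y$ is a cluster point of $(h^{n!}(x))_n$.

Let $p:=\mathbf{1}$, and define $\sigma$ by $\sigma|_K:=h$, $\sigma(\mathbf{n}):=\mathbf{n+1}$, and $\sigma(\pmb{\infty}):=\pmb{\infty}$. Let $T$ have symbol $\sigma^{-1}$, weight $-1$ on $K$ and $1$ elsewhere, and $\Delta:=\sum_j2^{-j}\Gamma_{x_j}$. Given $f\in\RT$, consider the continuous function $\Phi(y):=\sum_j2^{-j}f(y_j)$ on $K^{\N}$. By (\ref{basic}),
\[f(\mathbf{n})=(-1)^n\Phi(h^n(x))\qquad(n\ge1).\]
Letting $n$ run through the factorials, we get $\Phi\equiv f(\pmb{\infty})$ on $Y$. Varying one coordinate at a time, we see that $f$ is constant on each $Y_j$, and so it takes a single value $c$ on $K$. Now $f(\mathbf{n})=(-1)^nc$ converges, whence $c=0$ and $f=0$.
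\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The closed disc has a mixing homeomorphism which is the identity on the boundary (for instance, the area-preserving Bernoulli map of \cite{Ka}). Using a copy of it on each disc, and the identity on $E$, we obtain a homeomorphism of $K_E$. If $E$ is countable, a continuous function which is constant on each disc has countable range, so it is constant. Hence Lemma~\ref{suf} applies.

Suppose now that $E$ is uncountable and that there is a shift, and take $h$ from Lemma~\ref{nec}. By invariance of domain, $h$ permutes the open discs. One of them lies between two others exactly when its closure separates them in $K_E$, so $h^2$ preserves their left-to-right order. No disc is wandering, so each is periodic, and therefore $h^2$ maps each onto itself. Let $\nu$ be a nonatomic probability measure on $E$, and put $u(t,t'):=\nu([0,t])$. This continuous function is constant on each disc, and the discs have dense union, so $u\circ h^2=u$. Then $u+u\circ h$ and $u\cdot(u\circ h)$ are invariant, hence constant, and $u$ takes at most two values. But its range is $[0,1]$.
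\end{proof}

\section{A method for coding $\Sig^1_2$ sets by continua}\label{constr}

We shall attach cubes to $[0,1]$ along small intervals. A homeomorphism which is mixing on a cube forces invariant functions to be constant on its interval. The construction ensures that each homeomorphism determines a point $y\in2^{\N}$, and can be mixing only on the cubes selected by $y$.

\subsection{Notation and construction}\label{notation}

\subsubsection{The sets $E(z,y)$ and the family $\mathscr{B}$}
Fix a $\Sig^1_2$ set $A\subset2^{\N}$, and write it as the projection of a coanalytic subset of $2^{\N}\times2^{\N}$. By Hurewicz's theorem \cite[Theorem 27.5]{K}, every such coanalytic set is the preimage of the family of countable compact subsets of $[0,1]$ under a continuous map. So there are compact sets $E(z,y)\subset[0,1]$, depending continuously on $(z,y)$, such that
\begin{equation}\label{hur}
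z\in A\iff E(z,y)\text{ is countable for some } y\in2^{\N}.
\end{equation}
We write $z|m$ for the first $m$ terms of $z$. Let $\mathscr{B}$ consist of the triples $b=(r,s,J)$ where, for some $m\ge1$ (the {\em level} of $b$), $r,s\in\{0,1\}^m$, $J\subset[0,1]$ is a closed dyadic interval of length $2^{-m}$, and
\begin{equation}\label{miss}
J\cap E(z,y)=\emptyset\quad\text{whenever } z|m=r\text{ and } y|m=s.
\end{equation}
There are finitely many triples of each level. By continuity, if $t\notin E(z,y)$ and $m$ is large, then $(z|m,y|m,J)\in\mathscr{B}$ for each dyadic interval $J\ni t$ of length $2^{-m}$.

\subsubsection{The groups $G$ and $G_m$, and the sets $I_s$}
Let $F$ be the free group on $\alpha$ and $\beta$. It acts by conjugation on the countable set $\Lambda$ of its maximal cyclic subgroups. Each nontrivial element of $F$ lies in exactly one $\lambda\in\Lambda$, and each $\lambda$ is its own normalizer (see \cite[Chapter I]{LS}). Thus $\gamma^k$ fixes $\lambda$ if and only if $\gamma^k\in\lambda$, and we obtain:
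\begin{itemize}
\item[(F1)] Each $\gamma\ne1$ has exactly one fixed point in $\Lambda$, and all its other orbits are infinite.
\end{itemize}
Let $F_m$ be the intersection of the subgroups of $F$ of index at most $m$; it is normal and of finite index. By a theorem of Hall \cite{Hall}, every finitely generated subgroup of $F$ is an intersection of subgroups of finite index. Hence $\bigcap_mF_m=\{1\}$ and $\bigcap_mF_m\lambda=\lambda$ for $\lambda\in\Lambda$. As $\lambda$ is its own stabilizer, this gives:
\begin{itemize}
\item[(F2)] Two distinct points of $\Lambda$, or of $F$ under left translation, lie in different $F_m$-orbits for all large $m$.
\end{itemize}

Let $G:=F^{\N}$ be the full direct product. The subgroups
\[G_m:=\{g\in G:g_n\in F_m\text{ for all } n\le m\}\]
are normal, of finite index, and decreasing. Put $c(\lambda):=1$ if $\lambda$ is conjugate to $\langle\beta\rangle$, and $c(\lambda):=0$ otherwise; in particular $c(\langle\alpha\rangle)=0$. For $s\in\{0,1\}^m$, define
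\[I_s:=\{(\lambda_1,\ldots,\lambda_m)\in\Lambda^m:(c(\lambda_1),\ldots,c(\lambda_m))\ne s\}.\]
The group $G$ acts on $I_s$, with $g_n$ acting on the $n$-th coordinate.

\subsubsection{Gluing}\label{glue}
We use the following standard operation twice. Let $S$ and $B_1,B_2,\ldots$ be compact metric spaces with $\operatorname{diam}B_k\to0$ (finitely many $B_k$ are also allowed). Assume that each $B_k$ meets $S$ in a nonempty compact set on which the two metrics agree, and that the sets $B_k\setminus S$ are pairwise disjoint. With the largest metric inducing the given ones, the union is compact and each $B_k\setminus S$ is open in it. A map from the union to a metric space is continuous provided that it is continuous on $S$ and on each $B_k$, and the diameters of the images of the $B_k$ tend to $0$.

\subsubsection{The spaces $\Omega_z$, $Z$, and $M_z$}
For $b=(r,s,J)\in\mathscr{B}$, let $B_b:=J^{I_s}$, with a metric $\sum_i\epsilon_i|x(i)-x'(i)|$, where the $\epsilon_i$ are positive and have sum $1$. Glue disjoint copies of the cubes $B_b$ to $[0,1]$, identifying the constant function $t\in B_b$ with the point $t\in J$. Call the result $\Omega$. The formula $(gx)(i):=x(g^{-1}i)$ defines an action of $G$ on each cube, and so an action on $\Omega$ by homeomorphisms which fix $[0,1]$ pointwise. For $z\in2^{\N}$, let $\Omega_z$ be the union of $[0,1]$ and the cubes $B_{(r,s,J)}$ for which $r$ is an initial segment of $z$.

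Let $Z:=\mathbb{D}^{\N\times F}$, with the action $(g\zeta)(n,\gamma):=\zeta(n,g_n^{-1}\gamma)$. Put
\[M:=\Omega\times Z,\qquad M_z:=\Omega_z\times Z,\]
with the maximum metric and the diagonal action. Each $M_z$ is a $G$-invariant continuum. For any space $S$ on which $G$ acts, $S^{(m)}$ denotes the set of points fixed by $G_m$. These sets are $G$-invariant and increase with $m$, and their points have finite $G$-orbits.

\subsubsection{The continua $K_z$}
Choose a countable $G$-invariant set $P\subset\bigcup_mM^{(m)}$ which contains a dense subset of $(B\times Z)^{(m)}$ whenever $m\ge1$ and $B$ is $[0,1]$ or one of the cubes. Let $O_1,O_2,\ldots$ be the distinct $G$-orbits in $P$. At each $x\in O_k$ glue a copy $\Theta_x$ of $\T^{2k}$, of diameter $1/k$, by its identity element. Call the resulting space $K$, and let $\rho:K\to M$ be the retraction which sends each $\Theta_x$ to $x$. Our continua are
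\[K_z:=\rho^{-1}(M_z).\]

Embed $K^+$ in $Q$. Then $z\mapsto K_z^+$ is continuous. Indeed, if $z|m=z'|m$, then $\rho$ maps $K_z\setminus K_{z'}$ into the union of the pairwise disjoint sets $(B_b\setminus[0,1])\times Z$ with $b$ of level greater than $m$. These sets lie within distance $2^{-m}$ of $[0,1]\times Z\subset K_{z'}$, and the diameters of the tori attached to them tend to $0$ as $m\to\infty$.

\subsection{The results}

Throughout we keep the notation of Subsection~\ref{notation}.

\begin{lem}\label{periodic}
The set $\bigcup_mM_z^{(m)}$ is dense in $M_z$. For each $m$, $M_z^{(m)}$ has a dense connected subset $V_m$ all of whose points have stabilizer exactly $G_m$.
\end{lem}

\begin{proof}
By (F2), finitely many distinct points of $I_s$, or of $\N\times F$, lie in distinct $G_m$-orbits when $m$ is large. So any values prescribed at them extend to a $G_m$-invariant function. This proves the first assertion.

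Each $B_b^{(m)}$ is convex and contains $J$, so $\Omega_z^{(m)}$ is connected. Also,
\[Z^{(m)}=\mathbb{D}^{\{1,\ldots,m\}\times F/F_m}\times\mathbb{D}^{\{m+1,m+2,\ldots\}}.\]
The finite group $G/G_m=(F/F_m)^m$ acts trivially on the second factor, and faithfully on the first by permuting its coordinates. The points of the first factor with nontrivial stabilizer are those in a certain finite union of proper complex subspaces. These have real codimension at least $2$, so the remaining points form a dense connected subset of the polydisc. We take for $V_m$ the product of $\Omega_z^{(m)}$, this subset, and the second factor.
\end{proof}

\begin{lem}\label{rigid}
For every homeomorphism $h$ of $K_z$ there is $g\in G$ such that $\rho(h(x))=g\rho(x)$ for all $x\in K_z$.
\end{lem}

\begin{proof}
Every neighborhood of a point of $M_z$ contains a copy of $Q$. Hence $K_z\setminus M_z$ is the set of points having a Euclidean neighborhood, and $h$ preserves it. Its components are the sets $\Theta_x\setminus\{x\}$, $x\in P\cap M_z$, and the dimension of such a component determines the orbit of $x$. It follows that $h(M_z)=M_z$, that $h$ commutes with $\rho$, and that $h(x)\in Gx$ for all $x\in P\cap M_z$. It remains to find $g$ with $h=g$ on $M_z$.

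\medskip

{\sc Claim.} {\em For each $m$ there is $g^{(m)}\in G$, unique modulo $G_m$, such that $h=g^{(m)}$ on $M_z^{(m)}$.}

The sets $\{x\in M_z^{(m)}:h(x)=gx\}$, for $g\in G/G_m$, are closed and finite in number. They cover the dense subset $P\cap M_z^{(m)}$, and hence all of $M_z^{(m)}$. Their traces on the connected set $V_m$ of Lemma~\ref{periodic} are pairwise disjoint. So exactly one of them contains $V_m$, and therefore equals $M_z^{(m)}$. This proves the claim.

\medskip

By uniqueness, $g^{(m+1)}\in g^{(m)}G_m$. Fix $n$. The cosets
\[C_m:=\big(g_n^{(m)}\big)^{-1}F_m\qquad(m\ge n)\]
decrease, and we show that they have a common point. For $\zeta\in Z$, let $\theta(\zeta)$ be the coordinate $(n,1)$ of the $Z$-component of $h(0,\zeta)$. The function $\theta$ is continuous, and
\[\theta(\zeta)=\zeta\Big(n,\big(g_n^{(m)}\big)^{-1}\Big)\qquad(\zeta\in Z^{(m)}).\]
In particular $\theta(0)=0$, so there is a finite set $S\subset F$ such that $|\theta(\zeta)|<1$ whenever $\zeta$ vanishes on $\N\times S$. The characteristic function of $\{n\}\times C_m$ belongs to $Z^{(m)}$, and $\theta$ takes the value $1$ at it. Thus every $C_m$ meets the finite set $S$, and there is a common point, which we call $g_n^{-1}$.

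The element $g:=(g_n)$ lies in $g^{(m)}G_m$ for all $m$. So $h=g$ on $\bigcup_mM_z^{(m)}$, and by Lemma~\ref{periodic} on all of $M_z$.
\end{proof}

\begin{lem}\label{no}
If $z\notin A$, then every homeomorphism $h$ of $K_z$ has a nonconstant invariant continuous function.
\end{lem}

\begin{proof}
Take $g$ as in Lemma~\ref{rigid}. For each $n$ choose $\lambda_n\in\Lambda$ containing $g_n$, and put $y:=(c(\lambda_n))_n$. By (\ref{hur}), $E(z,y)$ is uncountable, so it carries a nonatomic probability measure $\nu$. The function $u(t):=\nu([0,t])$ is continuous and nonconstant on $[0,1]$. We extend it to each cube $B_b$ with $b=(z|m,s,J)$ as follows.
\begin{itemize}
\item If $s=y|m$, then $u$ is constant on $J$ by (\ref{miss}), and we extend it by this constant.
\item If $s\ne y|m$, then $i:=(\lambda_1,\ldots,\lambda_m)$ belongs to $I_s$ and is fixed by $g$. We put $u(x):=u(x(i))$ for $x\in B_b$.
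\end{itemize}
In both cases the extension is continuous and $g$-invariant on $B_b$, and $u(B_b)=u(J)$. By uniform continuity on $[0,1]$ and Subsection~\ref{glue}, $u$ is continuous on $\Omega_z$. Composing it with the projection $M_z\to\Omega_z$ and with $\rho$, we get the required function.
\end{proof}

\begin{lem}\label{yes}
If $z\in A$, then $C_{\R}(K_z^+)$ admits an isometric shift.
\end{lem}

\begin{proof}
Choose $y$ with $E(z,y)$ countable. Put $g_n:=\alpha$ if $y_n=0$, and $g_n:=\beta$ if $y_n=1$. Define $h:=g$ on $M_z$. For $x\in O_k\cap M_z$, let $h$ map $\Theta_x$ onto $\Theta_{gx}$ by a fixed mixing automorphism of $\T^{2k}$. Then $h$ is a homeomorphism of $K_z$ and, as each $O_k$ is finite, each of its tori is a mixing set.

Let $f\in C_{\R}(K_z)$ be constant on each mixing set. By Lemma~\ref{suf}, it suffices to prove that $f$ is constant on $M_z$. Since $g$ has no finite orbits in $\N\times F$, it is mixing on $Z$. Thus, for $t\in[0,1]$, $f$ takes a single value $u(t)$ on $\{t\}\times Z$, and $u$ is continuous.

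Consider $b=(z|m,s,J)\in\mathscr{B}$. By (F1), the only finite orbit of $g$ in $\Lambda^m$ is the fixed point $i:=(\langle g_1\rangle,\ldots,\langle g_m\rangle)$, and $c(\langle g_n\rangle)=y_n$.
\begin{itemize}
\item If $s=y|m$, then $i\notin I_s$, so $B_b\times Z$ is a mixing set. Hence $f$ is constant on it, and $u$ is constant on $J$.
\item If $s\ne y|m$, then $i\in I_s$. For each $t\in J$, the set $\{x\in B_b:x(i)=t\}\times Z$ is a mixing set containing $\{t\}\times Z$. Hence $f(x,\zeta)=u(x(i))$ on $B_b\times Z$.
\end{itemize}
Consequently $f(M_z)=u([0,1])$. By the first case and the observation following (\ref{miss}), $u$ is locally constant off the countable closed set $E(z,y)$. Its range is then a countable interval, that is, a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) are Lemmas~\ref{yes}, \ref{nec}, and \ref{no}. It remains to see that $\SR$ is $\Sig^1_2$.

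The quantity $\|f\|_X:=\max_X|f|$ is continuous in $(X,f)\in\mathcal{K}(Q)\times C_{\R}(Q)$. Let $(e_k)$ enumerate a countable dense $\mathbb{Q}$-linear subspace of $C_{\R}(Q)$. Consider the triples $(X,(u_k),v)\in\mathcal{K}(Q)\times C_{\R}(Q)^{\N}\times C_{\R}(Q)$ such that
\begin{itemize}
\item $\|\sum q_ku_k\|_X=\|\sum q_ke_k\|_X$ for all finitely supported rational $(q_k)$,
\item $\inf_k\|v-u_k\|_X>0$, and
\item $\inf\{\|e_l-u_k-qv\|_X:k\in\N,\ q\in\mathbb{Q}\}=0$ for all $l$.
\end{itemize}
They form a Borel set. For each of them, $T(e_k|_X):=u_k|_X$ defines a linear isometry of $C_{\R}(X)$ with range of codimension $1$, and by Tietze's theorem every such isometry arises in this way. Moreover, $T(f'|_X)=f|_X$ if and only if $\|f-u_k\|_X=\|f'-e_k\|_X$ for all $k$, which is a closed condition. Now $\RT\ne\{0\}$ if and only if there is a sequence $(f_n)_{n\ge0}$ in $C_{\R}(Q)$ with $\|f_0\|_X>0$ and $T(f_{n+1}|_X)=f_n|_X$ for all $n$. So the triples which define shifts form a coanalytic set, and $\SR$ is its projection.
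\end{proof}

\section{A method for obtaining complex shifts}\label{generic}

For an admissible symbol we shall take the weight $e^{i\theta}$, with $\theta$ chosen by Baire category.

\begin{lem}\label{phases}
Let $\mathscr{J}$ be countable, and let $\nu_{k,j}$ ($k\in\N$, $j\in\mathscr{J}$) be finitely supported real measures on $X$. Suppose that their supports are pairwise disjoint for each fixed $k$, and that $\lim_k\|\nu_{k,j}\|=\infty$ for each $j$. Then, for a comeager set of $\theta\in C_{\R}(X)$, every point of $\T^{\mathscr{J}}$ is a cluster point of the sequence $\big((e^{i\nu_{k,j}(\theta)})_{j\in\mathscr{J}}\big)_k$.
\end{lem}

\begin{proof}
Fix $m$ and a nonempty basic open set $U\subset\T^{\mathscr{J}}$, determined by a finite set $\mathscr{J}_0$ of coordinates. The set of those $\theta$ for which some term with $k\ge m$ lies in $U$ is open, and it is enough to show that it is dense. Given $\theta$ and $\epsilon>0$, take $k\ge m$ with $\epsilon\|\nu_{k,j}\|>\pi$ for $j\in\mathscr{J}_0$. As the supports are finite and disjoint, there is $\eta\in C_{\R}(X)$ with $\|\eta\|\le\epsilon$ for which the numbers $\nu_{k,j}(\eta)$, $j\in\mathscr{J}_0$, take any prescribed values in $[-\pi,\pi]$. For suitable values, $\theta+\eta$ belongs to the set.
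\end{proof}

\begin{proof}[Proof of Theorem~\ref{symbols}]
{\em Case 1. The symbol is of type $\mathrm{I}$.} Necessity is Lemma~\ref{wander}. Suppose that $\phi$ is admissible. For each $\epsilon>0$, the points $x\in W_\phi$ with $d(\sigma^n(x),x)<\epsilon$ for some $n\ge1$ form a dense open subset of $W_\phi$. By Baire's theorem, the recurrent points (those $x$ which are cluster points of $(\sigma^n(x))_{n\ge1}$) are dense in $W_\phi$. The forward orbit of such a point is dense in its full orbit. So we can choose recurrent points $x_1,x_2,\ldots$ in $W_\phi$ (possibly finitely many, or none) whose forward orbits are pairwise disjoint and have dense union in $W_\phi$.

Let $\Delta:=\sum_{j\ge1}2^{-j}\Gamma_{x_j}$. Given $\theta\in C_{\R}(X)$, choose the weight $a$ so that $w=e^{i\theta}$. By (\ref{basic}), each $f\in\RT$ satisfies
\begin{equation}\label{one}
w_{n-1}(p)f(\sigma^{n-1}(p))=\sum_{j\ge1}2^{-j}w_n(x_j)f(\sigma^n(x_j))\qquad(n\ge1).
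\end{equation}
Fix one of the points $x_l$. Independently of $\theta$, choose $n_k\to\infty$ such that $\sigma^{n_k-1}(p)$ converges to a point $y_0$ and each $\sigma^{n_k}(x_j)$ converges to a point $y_j$, with $y_l=x_l$. Lemma~\ref{phases} applies to
\[\nu_{k,0}:=\sum_{0\le n<n_k-1}\Gamma_{\sigma^n(p)},\qquad\nu_{k,j}:=\sum_{0\le n<n_k}\Gamma_{\sigma^n(x_j)}\quad(j\ge1).\]
For $\theta$ in the resulting comeager set, taking limits in (\ref{one}) gives
\[\zeta_0f(y_0)=\sum_{j\ge1}2^{-j}\zeta_jf(y_j)\]
for all $f\in\RT$ and all choices of $\zeta_j\in\T$. Changing the sign of $\zeta_l$, we get $f(x_l)=0$.

Take a $\theta$ which works for every $l$. Since $L(\RT)\subset\RT$, each $f\in\RT$ vanishes on the forward orbits of all the $x_l$, and so on $W_\phi$. By (\ref{one}) it also vanishes on $N_\phi$. Hence $T$ is a shift.

\medskip

{\em Case 2. The symbol is of type $\mathrm{II}$.} We have $T^nf=a_n\cdot(f\circ\phi^n)$, where $a_n:=\prod_{0\le l<n}a\circ\phi^l$. As $\phi^n$ is a quotient map, $f$ is in the range of $T^n$ if and only if $f/a_n$ is constant on the fibers of $\phi^n$. Every such fiber with more than one point lies in $D_\phi$. So any function vanishing on $D_\phi$ belongs to $\RT$, which proves necessity.

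Suppose now that $D_\phi$ is dense. As $\phi(x_0)=\phi(y_0)$, at most one of $x_0,y_0$ is periodic; say that $x_0$ is not. Choose points with $\phi(x_{n+1})=x_n$ and $\phi(y_{n+1})=y_n$ for $n\ge0$, taking the $y_n$ in the cycle of $y_0$ if $y_0$ is periodic. The set of all these points contains every preimage of each of its members, so it equals $D_\phi$.

No $x_n$ equals a $y_m$. This is clear if $y_0$ is periodic, or if $n=m$. In the remaining case, applying $\phi^{\max(n,m)}$ to the equality would show that $x_0$ or $y_0$ is periodic. Therefore $\nu_n:=\sum_{l=0}^n(\Gamma_{x_l}-\Gamma_{y_l})$ has norm $2(n+1)$. Let $a:=e^{i\theta}$. Since $\phi^{n+1}(x_n)=\phi^{n+1}(y_n)$, every $f\in\RT$ satisfies
\begin{equation}\label{two}
f(x_n)=e^{i\nu_n(\theta)}f(y_n)\qquad(n\ge0).
\end{equation}

Take a countable dense subset of the set of cluster points of $((x_n,y_n))_n$. For each $(x,y)$ in it, fix $n_k\to\infty$ with $(x_{n_k},y_{n_k})\to(x,y)$. By Lemma~\ref{phases}, there is $\theta$ such that each of the corresponding sequences $(e^{i\nu_{n_k}(\theta)})_k$ has both $1$ and $-1$ as cluster points. For $f\in\RT$, (\ref{two}) then gives $f(x)=f(y)=-f(y)$. So $f$ vanishes at both coordinates of every cluster point, that is, $f(x_n)\to0$ and $f(y_n)\to0$. As $D_\phi$ is dense, $f$ vanishes at every nonisolated point of $X$.

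If $y_0$ is periodic, it follows that $f(y_n)=0$ for all $n$. If it is not, then $\phi(x_0)\notin D_\phi$. So $\phi(x_0)$ is not isolated, and its fiber under the quotient map $\phi^{n+1}$, which is $\{x_n,y_n\}$, is not open. Thus in either case $f$ vanishes at $x_n$ or at $y_n$, and by (\ref{two}) at both. Hence $f=0$ on $D_\phi$, and $T$ is a shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
A space with a symbol of type $\mathrm{I}$ has infinitely many isolated points. Conversely, if $X$ has infinitely many, take a convergent sequence $(p_n)_{n\ge0}$ of distinct ones. Put $\sigma(p_n):=p_{n+1}$, and let $\sigma$ fix all other points. Then $\sigma^{-1}$ is an admissible symbol of type $\mathrm{I}$. Now apply Theorem~\ref{symbols}.
\end{proof}

\section{The complex criterion cannot be simplified}\label{hard}

We need three known facts.
\begin{itemize}
\item[(a)] The set of pairs of homeomorphic dendrites in $Q$ is $\Sig^1_1$-complete. Indeed, isomorphism of countable graphs is Borel reducible to this relation \cite[Theorem 6.7]{CDM}, and is $\Sig^1_1$-complete as a set of pairs \cite{FS}. Dendrites are continua of dimension $1$.
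\item[(b)] Every homeomorphism between compact subsets of $(0,1)^{\N}$ extends to a homeomorphism of $Q$ \cite[Chapter 6]{vM}.
\item[(c)] A relatively closed set of dimension at most $1$ cannot separate a connected open subset of $Q$. Indeed, it is nowhere dense and cannot separate a $3$-simplex \cite[Chapter IV]{HW}, so it separates no convex open subset; and the convex open sets form a base.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{complex}]
Both alternatives in Theorem~\ref{spaces} are analytic. The second is witnessed by a sequence of distinct points of $X$ and radii isolating them. The first is witnessed by a continuous extension $\phi:Q\to Q$ of the symbol, together with backward orbits $(x_n)$ and $(y_n)$ in $X$ of the points of its double fiber, having dense union in $X$. The conditions on these witnesses are Borel. (For the condition that no further pair of points of $X$ is identified, note that its negation is the projection of an $F_\sigma$ set along the compact space $Q^2$.)

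To prove completeness, consider the Hilbert cube $H:=(Q\times[0,1])^{\mathbb{Z}}$ and the map $(\tau x)(k):=x(k+1)$. We identify $Q\times[0,1]$ with the constant sequences, and let $o\in H$ have all its real coordinates equal to $1/2$. Choose $x_0,y_0\in H$, with all real coordinates in $(0,1)$, such that $x_0$ agrees with $o$ at every positive place, $\{\tau^{-n}x_0:n\ge0\}$ is dense in $H$, and $y_0$ differs from $o$ exactly at place $0$. The points $\tau^nx_0,\tau^ny_0$ ($n\in\mathbb{Z}$) are distinct and nonconstant, and they tend to $o$ as $n\to+\infty$.

For a continuum $A\subset Q_0:=[1/3,2/3]^{\N}$, put
\[S_A:=\big(A\times\{\tfrac13,\tfrac23\}\big)\cup\{o\}\cup\{\tau^nx_0,\tau^ny_0:n\ge1\}.\]
Let $q_A:H\to Y_A$ be the quotient map which identifies $(t,1/3)$ with $(t,2/3)$ for $t\in A$, and $\tau^nx_0$ with $\tau^ny_0$ for $n\ge1$. This equivalence relation is closed, so $Y_A$ is a continuum. The map $\tau$ induces a symbol $\phi_A$ of type $\mathrm{II}$ on $Y_A$, with double fiber $\{q_A(x_0),q_A(y_0)\}$, and it is admissible by the choice of $x_0$.

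\medskip

{\sc Claim 1.} {\em Two dendrites $A,B\subset Q_0$ are homeomorphic if and only if $Y_A$ and $Y_B$ are.}

A homeomorphism $A\to B$ gives a homeomorphism $S_A\to S_B$ respecting the identifications. By (b) it extends to $H$, and it then passes to the quotients. For the converse, since $q_A(S_A)$ is homeomorphic to $A^+$, it is enough to show that $q_A(S_A)$ is the set of points of $Y_A$ with no open neighborhood homeomorphic to an open subset of $Q$. The latter set is closed and contained in $q_A(S_A)$, so we need only show that it contains each point $q_A(x)=q_A(x')$ with $x\ne x'$. Otherwise this point has a connected open neighborhood $V$ of that kind, so small that $q_A^{-1}(V)$ is covered by two disjoint open neighborhoods of $x$ and $x'$. As $S_A$ is nowhere dense, $q_A^{-1}(V)\setminus S_A$ is disconnected. But it is homeomorphic to $V\setminus q_A(S_A)$, which contradicts (c).

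\medskip

{\sc Claim 2.} {\em $C_{\C}(Y_A+Y_B)$ admits an isometric shift if and only if $Y_A$ and $Y_B$ are homeomorphic.}

On $Y_A\times\{0,1\}$, the map $(x,0)\mapsto(x,1)$, $(x,1)\mapsto(\phi_A(x),0)$ is an admissible symbol, which gives one implication by Theorem~\ref{symbols}. Conversely, $Y_A+Y_B$ has no isolated points, so a shift has an admissible symbol $\phi$ of type $\mathrm{II}$. Being surjective, $\phi$ permutes the two components, and so its double fiber lies in one of them. Since $D_\phi$ meets both, $\phi$ interchanges them. It therefore maps the component which misses the double fiber homeomorphically onto the other.

\medskip

Finally, regard $Y_{Q_0}$ as a subset of $Q$, and fix a metric $d\le1$ on $H$. The map
\[x\longmapsto\big(q_{Q_0}(x),\ d(x,S_A),\ d(x,S_A)\,x\big)\in Q\times[0,1]\times H\]
has the same fibers as $q_A$. Its image is thus a copy of $Y_A$ in a fixed Hilbert cube, and it depends continuously on $A$. So $(A,B)\mapsto Y_A+Y_B$ is realized by a continuous map into $\mathcal{K}(Q)$. As $Q_0$ is homeomorphic to $Q$, the two claims and (a) complete the proof.
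\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Araujo, {\em Examples and counterexamples of type I isometric shifts}, arXiv:math/0703892.

\bibitem{AF} J. Araujo and J. J. Font, {\em Isometric shifts and metric spaces}, Monatsh. Math. {\bf 134} (2001), 1--8.

\bibitem{CDM} R. Camerlo, U. B. Darji, and A. Marcone, {\em Classification problems in continuum theory}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4301--4328.

\bibitem{C} R. M. Crownover, {\em Commutants of shifts on Banach spaces}, Michigan Math. J. {\bf 19} (1972), 233--247.

\bibitem{DG} U. B. Darji and F. Garc\'{\i}a-Ramos, {\em Local entropy theory and descriptive complexity}, arXiv:2107.09263.

\bibitem{FV} F. O. Farid and K. Varadarajan, {\em Isometric shift operators on $C(X)$}, Canad. J. Math. {\bf 46} (1994), 532--542.

\bibitem{FS} H. Friedman and L. Stanley, {\em A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic {\bf 54} (1989), 894--914.

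\bibitem{dG} J. de Groot, {\em Groups represented by homeomorphism groups I}, Math. Ann. {\bf 138} (1959), 80--102.

\bibitem{GHJR} A. Gutek, D. Hart, J. Jamison, and M. Rajagopalan, {\em Shift operators on Banach spaces}, J. Funct. Anal. {\bf 101} (1991), 97--119.

\bibitem{GMR} A. Gutek, S. P. Moshokoa, and M. Rajagopalan, {\em Shifts on zero-dimensional compact metric spaces}, Topology Appl. {\bf 159} (2012).

\bibitem{GN} A. Gutek and J. Norden, {\em Type 1 shifts on $C(X)$}, Topology Appl. {\bf 114} (2001), 73--89.

\bibitem{Hall} M. Hall, Jr., {\em Coset representations in free groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

\bibitem{Ha} R. Haydon, {\em Isometric shifts on $C(K)$}, J. Funct. Anal. {\bf 135} (1996), 157--162.

\bibitem{Hl} J. R. Holub, {\em On shift operators}, Canad. Math. Bull. {\bf 31} (1988), 85--94.

\bibitem{HW} W. Hurewicz and H. Wallman, {\em Dimension Theory}, Princeton University Press, 1941.

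\bibitem{JP} R. Jones and W. Parry, {\em Compact abelian group extensions of dynamical systems II}, Compositio Math. {\bf 25} (1972), 135--147.

\bibitem{Ka} A. Katok, {\em Bernoulli diffeomorphisms on surfaces}, Ann. of Math. {\bf 110} (1979), 529--547.

\bibitem{K} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{vM} J. van Mill, {\em Infinite-Dimensional Topology: Prerequisites and Introduction}, North-Holland, 1989.

\bibitem{Mo} M. Mori, {\em Isometries between C$^*$-algebras with finite corank}, arXiv:2607.13367.

\end{thebibliography}

\end{document}
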